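\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\L{\mathfrak{L}}
\def\O{\mathcal{O}}
\def\A{\mathcal{A}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\v{\mathbf{v}}
\def\d{\mathbf{d}}
\def\e{\mathbf{e}}
\def\ii{\mathbf{i}}
\def\ba{\mathbf{a}}
\def\D{\mathbf{D}}
\def\one{\mathbf{1}}
\def\ke{\tilde e}
\DeclareMathOperator{\inc}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Demazure quiver varieties for symmetrizable Kac-Moody algebras}
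\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G20, 17B67; Secondary 14E18}

\begin{abstract}
We realize the Demazure modules of every symmetrizable Kac-Moody
algebra by constructible functions on complex quiver Grassmannians for
the preprojective algebras of Gei\ss, Leclerc and Schr\"oer, and show
that the basis dual to the components is compatible with the Demazure
filtration. The symmetrizer has to be replaced by a sufficiently large
multiple. We also show that the support conjecture of Gei\ss, Leclerc
and Schr\"oer, which is false as stated, holds in each degree for all
large multiples of the symmetrizer. For symmetric Cartan matrices it
holds for every multiple, but no one multiple serves all Cartan
matrices.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\g$ is a Kac-Moody algebra with symmetrizable Cartan
matrix $C=(c_{ij})_{i,j\in I}$, where $c_{ij}=\langle
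h_i,\alpha_j\rangle$. We write $U^+$ and $U^-$ for the algebras
generated by the $e_i$ and by the $f_i$, and $r_i$ for the generators
of the Weyl group $W$. Fix a dominant integral weight $\lambda$ and a
highest weight vector $v_\lambda$ of the irreducible module
$V(\lambda)$. Each $w\in W$ gives an extremal vector $v_{w\lambda}$ and
a \emph{Demazure module} $V_w(\lambda)=U^+v_{w\lambda}$. For a reduced
expression $w=r_{i_l}\cdots r_{i_1}$ one has (see \cite[\S3.2]{Kas})
\begin{equation}\label{eq:dem}
V_w(\lambda)=\sum_{a_1,\dots,a_l\ge0}\C\,f_{i_l}^{a_l}\cdots
f_{i_1}^{a_1}v_\lambda .
\end{equation}

When $C$ is symmetric, Nakajima \cite{Nak} constructed $V(\lambda)$
from constructible functions on quiver varieties. Savage \cite{Sav}
located $V_w(\lambda)$ in this construction. The variety of weight
$w\lambda$ is a point, and its subrepresentations form the
\emph{Demazure quiver variety}. The main theorem of \cite{Sav} says
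that $V_w(\lambda)$ is spanned by those elements of Lusztig's
semicanonical basis \cite{Lus} whose components lie in this variety.
Savage and Tingley \cite{ST} recast the variety as a quiver
Grassmannian.

For non-symmetric $C$, Gei\ss, Leclerc and Schr\"oer \cite{GLS1,GLS4}
introduced a preprojective algebra $\Pi(C,D)$ depending on a
symmetrizer $D$, and realized the crystal $B(\infty)$ on components of
its module varieties. Hoskins, Jackson and Vernet \cite{HJV} obtained
the crystal $B(\lambda)$ from framed modules. Here the convolution of
constructible functions violates the Serre relations. The \emph{support
conjecture} \cite[Conjecture~1.4]{GLS4} predicted that the violation is
invisible at generic points, which would have given a semicanonical
basis. Fei \cite{Fei} recently disproved it. He constructed a basis of
$U^-$ and of $V(\lambda)$ by a different convolution, in which Euler
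characteristics of complex varieties are replaced by traces of
monodromy for varieties over $\C((t))$.

We show that ordinary Euler characteristics suffice after all, provided
that $D$ is replaced by $kD$ with $k$ large. We call $k$ the
\emph{level}. At each level we define quiver varieties, Demazure quiver
varieties, and operators $E_i$, $F_i$ on constructible functions. There
is a basis $\{g_Z\}$ of $V(\lambda)$, indexed by components and
independent of the level, with the following property. For any word $X$
in the $E_i$ and $F_i$ and all large $k$, the generic values of the
function $X\one$ are the coordinates of $Xv_\lambda$
(Theorem~\ref{thm:basis}). Our main result, Theorem~\ref{thm:main},
removes the symmetry hypothesis from Savage's theorem. It states that
\[
V_w(\lambda)=\bigoplus_{Z\in B_w}\C g_Z ,
\]
where $B_w$ is the set of components contained in the Demazure quiver
variety. It also states that, at every sufficiently large level,
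$V_w(\lambda)$ is the space of functions generated from the extremal
point by the $E_i$, modulo those that vanish generically on each
component.

It follows that the support conjecture holds in any given degree for
all large $k$ (Corollary~\ref{cor:support}). For symmetric $C$ we prove
it for every $k$. We also show that Savage's variety is then always a
union of components, which \cite{Sav} proves for
$\widehat{\mathfrak{sl}}_2$. In general the passage to large level
cannot be avoided: for every $k$ we give a Cartan matrix for which the
conjecture fails at level $k$ (Theorem~\ref{thm:example}). We have no
explicit bound on the level required, and we do not know whether a
fixed non-symmetric $C$ can require unboundedly large levels as the
degree grows.

The closest earlier work is \cite{Fei}. Lifting generic modules to
$\C[[t]]$ is done there, and the $g_Z$ turn out to be Fei's basis. That
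basis is compatible with the crystal, so the mere fact that some subset
of it spans $V_w(\lambda)$ could be deduced from \cite{Fei} by a
standard argument. What we add is the realization by functions on
complex varieties, the action of the $e_i$, the Demazure varieties, and
the results on the support conjecture.

Sections~\ref{sec:lus} and~\ref{sec:nak} set up the unframed and framed
representations. Section~\ref{sec:ext} constructs the extremal points
and Section~\ref{sec:dqv} the Demazure quiver varieties. In
Section~\ref{sec:euler} we show that Euler characteristics stabilize as
the level grows. This yields the Lie algebra action in
Section~\ref{sec:action} and the main theorem in
Section~\ref{sec:basis}. The last two sections treat the symmetric case
and the counterexamples.

\section{Lusztig's variety with multiplicities}\label{sec:lus}

We recall the setting of \cite{GLS1,GLS4}, in the form over $\C[[t]]$
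used in \cite{Fei}. Fix a symmetrizer $D=\mathrm{diag}(c_i)$, so that
$c_ic_{ij}=c_jc_{ji}$, and the invariant form with
$(\alpha_i,\mu)=c_i\langle h_i,\mu\rangle$. Let $\O=\C[[t]]$ and
$\O_i=\C[[t_i]]$ with $t_i^{c_i}=t$. Their fraction fields are $K$ and
$K_i$. For adjacent $i,j$ put $n_{ij}=\gcd(|c_{ij}|,|c_{ji}|)$ and
$p_{ij}=|c_{ij}|/n_{ij}$, and choose signs $\sgn(i,j)=-\sgn(j,i)$.
Identifying $t_i^{p_{ji}}$ with $t_j^{p_{ij}}$ gives a common subring
$\O_{ij}=\C[[t_i^{p_{ji}}]]$ of $\O_i$ and $\O_j$.

\begin{defin}
Let $1\le k\le\infty$ and $R_i=\O_i/t^k$, where $t^\infty=0$. A
\emph{module of level $k$} consists of finitely generated $R_i$-modules
$M_i$ and $\O_{ij}$-linear maps $x^a_{ij}:M_j\to M_i$, $1\le a\le
n_{ij}$, such that for each $i$
\[
\sum_{j,a}\sum_{q=0}^{p_{ji}-1}\sgn(i,j)\,
t_i^q\,x^a_{ij}x^a_{ji}\,t_i^{p_{ji}-1-q}=0 .
\]
It is a \emph{representation} of rank $\v=(v_i)$ if each $M_i$ is free
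of rank $v_i$. A \emph{subrepresentation} is a submodule whose
components are direct summands. A \emph{lattice} is a representation of
level $\infty$.
\end{defin}

For finite $k$ these are the $\Pi(C,kD)$-modules. Put
$\alpha_\v=\sum v_i\alpha_i$, and let $\e^i$ be the $i$th unit vector.
Set $\tilde M_i=\bigoplus_{j,a}\O_i\otimes_{\O_{ij}}M_j$. For a
representation this is free of rank $\tilde v_i=\sum_{j\ne
i}|c_{ij}|v_j$. The arrows into $i$ and out of $i$ are equivalent to
the $R_i$-linear maps
\begin{align*}
\inc_i&:\tilde M_i\to M_i,& u\otimes m&\mapsto\sgn(i,j)\,u\,x^a_{ij}(m),\\
\out_i&:M_i\to\tilde M_i,& m&\mapsto\Bigl(\sum\nolimits_q t_i^q\otimes
x^a_{ji}(t_i^{p_{ji}-1-q}m)\Bigr)_{j,a},
\end{align*}
and the relation at $i$ reads $\inc_i\out_i=0$ \cite[\S5]{GLS1}.

Let $J_iM\subset M$ be the submodule obtained by replacing $M_i$ with
$\im\inc_i$. It is the smallest submodule with quotient supported at
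$i$, and $J_i$ preserves inclusions. We say that $M$ has \emph{type}
$\ii=(i_1,\dots,i_l)$ if $J_{i_1}\cdots J_{i_l}M=0$. Equivalently,
there are submodules $0=M^0\subset\dots\subset M^l=M$ with
$M^p/M^{p-1}$ supported at $i_p$. Such a module is \emph{nilpotent}. It
is \emph{$E$-filtered} if, for some $\ii$, the quotients can be chosen
free.

For finite $k$, the representations on the modules $R_i^{v_i}$ form an
affine variety, on which $G_\v=\prod_iGL_{v_i}(R_i)$ acts. Put
$h(\v)=\frac12\sum_ic_iv_i\tilde v_i$.

\begin{theo}[{\cite[Theorems 1.1, 1.2, Proposition 4.4]{GLS4}}]\label{thm:gls}
Let $k$ be finite. The $E$-filtered locus of rank $\v$ has dimension at
most $kh(\v)$. The set $B^k(\v)$ of its irreducible components of this
dimension has $\dim U^-_{-\alpha_\v}$ elements. For $M$ generic in such
a component, every $J_{j_1}\cdots J_{j_n}M$ is a subrepresentation and
every $\ker\out_i$ is free.
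\end{theo}

The word \emph{component} will refer to these components of maximal
dimension. For $\ba=(a_1,\dots,a_l)$, let $S^k(\ii,\ba)$ be the set of
representations $M$ for which the chain $M^l=M$, $M^{p-1}=J_{i_p}M^p$
ends with $M^0=0$ and has $M^p/M^{p-1}$ free of rank $a_p$. The next
lemma is Lusztig's bundle construction; compare \cite[\S3]{GLS4} and
\cite{Fei}.

\begin{lem}\label{lem:strata}
Reduction $S^{k+1}(\ii,\ba)\to S^k(\ii,\ba)$ is surjective. If nonempty,
$S^k(\ii,\ba)$ is irreducible of dimension $kh(\v)$, where
$\v=\sum_pa_p\e^{i_p}$.
\end{lem}

\begin{proof}
We use induction on $l$. Put $i=i_l$ and $a=a_l$. A point of the
stratum is given by three choices. The first is a summand $M'_i\subset
M_i$ of corank $a$, which has $kc_ia(v_i-a)$ parameters. The second is
a point $M'$ of the stratum for the shortened sequences at which
$\inc_i$ is surjective. This condition is open and depends only on
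$M'/t$. The third is the value of $\out_i$ on a complement of $M_i'$.
This is an arbitrary map $R_i^a\to\ker\inc_i$, and $\ker\inc_i$ is free
of rank $\tilde v_i-v_i+a$. The relations at the other vertices involve
only $M'$. So the stratum is a vector bundle over a homogeneous
fibration with irreducible base and fibre, and its dimension has grown
by $kc_ia\tilde v_i=kh(\v)-kh(\v-a\e^i)$. Each of the three choices
lifts to the next level.
\end{proof}

By Theorem~\ref{thm:gls}, the components are exactly the closures of
the nonempty strata. Reduction therefore gives a surjection
$B^{k+1}(\v)\to B^k(\v)$, which is a bijection by counting. We identify
these sets and write $B(\v)$.

For $M$ generic in $Z\in B(\v)$, let $\varepsilon_i(Z)$ be the rank of
$M/J_iM$ and $\varepsilon^*_i(Z)$ the rank of $\ker\out_i$. Both are
determined modulo $t$, so they do not depend on the level. The proof of
Lemma~\ref{lem:strata} shows that $J_iM$ is generic in a component
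$\ke_i^{\max}Z$, again independent of the level. It also shows that
$Z\mapsto(\ke_i^{\max}Z,\varepsilon_i(Z))$ is a bijection onto the
pairs $(Z',a)$ with $\varepsilon_i(Z')=0$ and $a\ge0$. Linear duality
exchanges $\varepsilon_i$ and $\varepsilon_i^*$, so we obtain
\begin{equation}\label{eq:count}
\#\{Z\in B(\v):\varepsilon_i^*(Z)\ge n\}=\#B(\v-n\e^i).
\end{equation}

\section{Stable framed representations}\label{sec:nak}

Let $\d=(d_i)$ with $d_i=\langle h_i,\lambda\rangle$, and put
$\D_i=R_i^{d_i}$. A \emph{framing} of $M$ is a family of $R_i$-linear
maps $b_i:M_i\to\D_i$. Morphisms of framed modules commute with the
$b_i$. We obtain complexes
\[
M_i\xrightarrow{\ \sigma_i=(\out_i,b_i)\ }\tilde M_i\oplus\D_i
\xrightarrow{\ \tau_i=(\inc_i,0)\ }M_i .
\]
A framed representation of rank $\v$ has \emph{weight}
$\mu=\lambda-\alpha_\v$. Thus $\langle h_i,\mu\rangle=\tilde
v_i+d_i-2v_i$.

\begin{defin}
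A framed representation is \emph{stable} if every $\sigma_i$ is split
injective. A stable representation is \emph{$i$-saturated} if
$\im\sigma_i=\ker\tau_i$ and $\im\tau_i$ is a direct summand.
\end{defin}

Stability is an open condition which depends only on $M/t$, and it
passes to subrepresentations. Saturation is preserved by base change.
At finite level the rings $R_i$ are self-injective, so injective maps
between free modules split.

Suppose that $M$ is stable and $\tau_i$ is surjective. Define
$\Sigma_iM$ by replacing $M_i$ with $\ker\tau_i$, the new $\sigma_i$
being the inclusion and the new $\tau_i$ being $\sigma_i\tau_i$. Then
$\Sigma_iM$ is stable and $i$-saturated, has weight $r_i\mu$, and
contains $M$ as $J_i\Sigma_iM$. This construction commutes with
reduction.

\begin{lem}\label{lem:hom}
Let $N$ be a stable representation and $M$ a framed module of the same
level.
\begin{enumerate}
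\item If $M$ is nilpotent, there is at most one morphism $M\to N$. If
$M$ is also a stable representation, such a morphism is an isomorphism
onto a subrepresentation.
\item If $N$ is $i$-saturated and $M/M'$ is supported at $i$, then
every morphism $M'\to N$ extends to $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M/M'$ be supported at $i$, so that $\tilde M_i=\tilde M'_i$. An
extension of $\phi:M'\to N$ must satisfy
\[
\sigma_i^N\phi_i=(\tilde\phi_i\oplus1)\,\sigma_i^M .
\]
Hence it is unique, and it is injective if $\phi$ and $\sigma_i^M$ are.
Induction along a filtration gives (1); for lattices, injectivity
modulo $t$ shows that the image is a summand. The right side takes
values in $\ker\tau_i^N$, because $\tau_i^M$ takes values in $M'_i$ and
$\tau_i^M\sigma_i^M=0$. If $N$ is $i$-saturated, the equation therefore
defines $\phi_i$, which proves (2).
\end{proof}

Let $B(\v,\d)$ be the set of $Z\in B(\v)$ with $\varepsilon_i^*(Z)\le
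d_i$ for all $i$, and put $B(\d)=\bigsqcup_\v B(\v,\d)$. These are the
components whose generic point has a stable framing. The stable
framings over a dense stratum of $Z$ form an irreducible variety of
dimension $kh(\v)+k\sum c_id_iv_i$, the \emph{framed stratum}. By
Lemma~\ref{lem:hom}, $G_\v$ acts freely on it. Subtracting $\dim G_\v$
leaves $k\delta(\v)$, and so
\begin{equation}\label{eq:delta}
\delta(\v):=(\lambda,\alpha_\v)-\tfrac12(\alpha_\v,\alpha_\v)\ge0
\qquad\text{whenever }B(\v,\d)\ne\emptyset .
\end{equation}

\section{Representations of extremal weight}\label{sec:ext}

The following replaces \cite[Proposition~5.1]{Sav}.

\begin{prop}\label{prop:ext}
For each $\mu\in W\lambda$, the set $B(\d)$ has exactly one element of
weight $\mu$. There is a stable $E$-filtered lattice $N_\mu$ such that,
for every finite $k$, the orbit of $N_\mu/t^k$ is dense in the
corresponding framed stratum. If $\langle h_i,\mu\rangle\ge0$, then
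$\tau_i$ is surjective on $N_\mu$ and $N_{r_i\mu}\cong\Sigma_iN_\mu$.
\end{prop}

\begin{proof}
Write $\mu=\lambda-\alpha_\v$. Since the form is $W$-invariant,
$\delta(\v)=0$. Suppose that $Z\in B(\v,\d)$, let $M$ be a generic
framed point, and put $a=\varepsilon_i(Z)$ and $n=\langle
h_i,\mu\rangle$. As $J_iM$ is stable, \eqref{eq:delta} gives
\[
0\le\delta(\v-a\e^i)=-c_ia(n+a).
\]
On the other hand, $\sigma_i$ embeds $M/J_iM$ in
$\ker\tau_i/\sigma_i(J_iM)_i$, which is free of rank $n+2a$. Hence
$a\ge-n$. Together these give $a=\max(0,-n)$, and $M\cong\Sigma_iJ_iM$
if $n\le0$. When $\mu\ne\lambda$, we have $n<0$ for some $i$. By
induction on $\sum v_i$ there is at most one $Z$, and its framed
stratum has a dense orbit.

For existence, start with $N_\lambda=0$. Suppose that $N_\mu$ is given
and $n\ge0$. We have just seen that $\tau_i$ is surjective modulo $t$,
so it is surjective. The lattice $\Sigma_iN_\mu$ is stable and
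$E$-filtered. Its reductions have trivial stabilizers and $\delta=0$,
so their orbits have the largest dimension allowed by
Theorem~\ref{thm:gls}. They are therefore dense in a framed component.
Two lattices of the same weight obtained in this way have isomorphic
reductions. These isomorphisms are unique by Lemma~\ref{lem:hom}, hence
compatible, and the lattices are isomorphic.
\end{proof}

In particular, $N_\mu$ is $i$-saturated whenever $\langle
h_i,\mu\rangle\le0$.

\section{Demazure quiver varieties and their components}\label{sec:dqv}

Given any sequence $\ii$, put $\mu_0=\lambda$. Put
$\mu_p=r_{i_p}\mu_{p-1}$ if $\langle h_{i_p},\mu_{p-1}\rangle>0$, and
$\mu_p=\mu_{p-1}$ otherwise. Let $N_\ii=N_{\mu_l}$. If
$w=r_{i_l}\cdots r_{i_1}$ is reduced, then $N_\ii=N_{w\lambda}$.

\begin{prop}\label{prop:type}
A stable representation of level $k\le\infty$ has type $\ii$ if and
only if it is isomorphic to a subrepresentation of $N_\ii/t^k$. The
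embedding is unique.
\end{prop}

\begin{proof}
The chain $N_{\mu_0}\subset\dots\subset N_{\mu_l}$ shows that
$N_\ii/t^k$ and its submodules have type $\ii$. Conversely, each
$N_{\mu_p}$ is $i_p$-saturated. If $M^0\subset\dots\subset M^l$ is a
filtration of type $\ii$, then Lemma~\ref{lem:hom}(2) gives morphisms
$M^p\to N_{\mu_p}/t^k$ in turn. Now apply Lemma~\ref{lem:hom}(1).
\end{proof}

For reduced words, type $\ii$ means annihilation by a product of the
ideals studied in \cite{BIRS,FG}. The condition takes the place of the
nilpotency condition found for $\widehat{\mathfrak{sl}}_2$ in
\cite[Theorem~9.1]{Sav}.

At finite level, the nilpotent representations of rank $\v$ have a
common type $\ii$, obtained by running through $I$ sufficiently often.

\begin{defin}
For finite $k$ and such an $\ii$, the \emph{quiver variety}
$\L^k(\v,\d)$ is the variety of subrepresentations of rank $\v$ of
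$N_\ii/t^k$. The \emph{Demazure quiver variety} $\L^k_w(\v,\d)$ is the
closed subvariety of subrepresentations of $N_{w\lambda}/t^k$.
\end{defin}

By Proposition~\ref{prop:type}, $\L^k(\v,\d)$ does not depend on $\ii$,
and its points are the isomorphism classes of stable nilpotent
representations. Choosing bases gives a principal $G_\v$-bundle over
it, which maps bijectively to the set of stable nilpotent points. So
each $Z\in B(\v,\d)$ determines an irreducible closed subvariety
$Z^k\subset\L^k(\v,\d)$ of dimension $k\delta(\v)$.

\begin{cor}\label{cor:Bw}
Let $w=r_{i_l}\cdots r_{i_1}$ be reduced and $Z\in B(\v,\d)$. Then
$Z^k\subset\L_w^k(\v,\d)$ if and only if
$\ke_{i_1}^{\max}\cdots\ke_{i_l}^{\max}Z$ has rank $0$.
\end{cor}

\begin{proof}
Both conditions say that the generic point of $Z$ has type $\ii$.
\end{proof}

We write $B_w(\d)$ for the set of these components. It depends neither
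on the level nor on the reduced expression. Under the identification of
$B(\d)$ with the crystal $B(\lambda)$ in \cite{HJV}, it is Kashiwara's
Demazure crystal \cite{Kas}. We shall not need this fact.

\section{Euler characteristics at large level}\label{sec:euler}

We use the Euler characteristic of the motivic Serre invariant of
Loeser and Sebag \cite{LS}, as extended to all varieties by Nicaise
\cite[\S5]{Nic}. It is a ring homomorphism
$\chi_K:K_0(\mathrm{Var}_K)\to\Z$ with the following two properties.
\begin{enumerate}
\item[(S1)] If $X(K)=\emptyset$, then $\chi_K(X)=0$.
\item[(S2)] If $X$ is smooth and proper, and $\X$ is a smooth separated
$\O$-model of finite type with $\X(\O)=X(K)$, then
$\chi_K(X)=\chi(\X_0)$. Here $\X_0$ is the special fibre.
\end{enumerate}
For example, the model $\Res_{\O_i/\O}\mathbb{P}^{n-1}$ has as special
fibre a jet space of $\mathbb{P}^{n-1}$. Therefore
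\begin{equation}\label{eq:proj}
\chi_K(\Res_{K_i/K}\mathbb{P}^{n-1})=n .
\end{equation}

For an $\O$-scheme $\Y$ we regard $\Y(\O/t^k)$ as a complex variety.
The next lemma is proved by a computation of the kind made in
\cite{DL}.

\begin{lem}\label{lem:stable}
Let $\A$ be an irreducible smooth quasi-projective $\O$-scheme with
$\A_K$ projective and $\A(\O)=\A(K)$. If $\Y\subset\A$ is a closed
subscheme, then $\chi(\Y(\O/t^k))=\chi_K(\Y_K)$ for all large $k$.
\end{lem}

\begin{proof}
Since $\A$ is smooth, $\chi(\A(\O/t^k))=\chi(\A_0)=\chi_K(\A_K)$. So we
may assume that the ideal $\mathcal I$ of $\Y$ is nonzero. Extend it to
a projective closure $\bar\A$ of $\A$. By Hironaka's theorem there is a
projective morphism $\bar\X\to\bar\A$, with $\bar\X$ regular, which is
an isomorphism over $\A_K\setminus\Y_K$ and has the following property.
The ideal $\mathcal I$ pulls back to the ideal of a divisor whose union
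with the special fibre has simple normal crossings. Let $H_1,\dots,H_m$
be the horizontal components of this divisor, with multiplicities
$N_j\ge1$, and let $H$ be their union.

Let $\X\subset\bar\X$ be the open set which is smooth over $\O$ and
maps into $\A$. Every $K$-point of $\bar\X$ extends to an $\O$-point of
$\X$, because $\bar\X$ is regular and proper and $\A(\O)=\A(K)$. Thus
(S2) applies to $\X$ and to its intersections with any of the $H_j$. By
inclusion and exclusion,
\begin{equation}\label{eq:compl}
\chi_K(\A_K\setminus\Y_K)=\chi(\X_0\setminus H).
\end{equation}

Let $P$ be a connected component of $\X_0$, and let $N_P\ge0$ be its
multiplicity in the divisor. For $J\subset\{1,\dots,m\}$, let $P_J$
consist of the points of $P$ lying on exactly those $H_j$ with $j\in
J$. Consider an arc centred on $P_J$ with contact orders $n_j\ge1$
along these $H_j$. The order of $\mathcal I$ on it is $N_P+\sum
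N_jn_j$. The order of the Jacobian of $\X\to\A$ likewise depends only
on $P$ and the $n_j$. Apply the change of variables formula \cite{Seb}
to the arcs of $\A$ on which $\ord\mathcal I<k$. It expresses the class
of $\A(\O/t^k)\setminus\Y(\O/t^k)$ as the finite sum
\[
\sum_{P,J}\ \sum_{N_P+\sum N_jn_j<k}[P_J]\,(\mathbb L-1)^{|J|}\,
\mathbb L^{e(P,J,(n_j))},
\]
where $\mathbb L$ is the class of the affine line and the exponents are
integers. Pass to Hodge-Deligne polynomials and then to Euler
characteristics. The terms with $J\neq\emptyset$ vanish, and we get
\begin{equation}\label{eq:level}
\chi(\Y(\O/t^k))=\chi(\A_0)-\sum_{P\,:\,N_P<k}\chi(P\setminus H).
\end{equation}
Once $k$ exceeds every $N_P$, this equals $\chi_K(\Y_K)$ by
\eqref{eq:compl}.
\end{proof}

\section{The action of the Lie algebra}\label{sec:action}

For a constructible function $f$ on $\bigsqcup_\v\L^k(\v,\d)$, define
\[
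(F_if)(M)=\int_{M'\subset M}f(M')\,d\chi,\qquad
(E_if)(M)=\int_{M'\supset M}f(M')\,d\chi .
\]
In both integrals the rank of $M'$ differs from that of $M$ by $\e^i$.
Let $\one$ be the characteristic function of the point $\L^k(0,\d)$.
The variety of complete flags of summands of $R_i^a$ has Euler
characteristic $a!$. So $F_i^{(a)}=F_i^a/a!$ is given by the same
formula with ranks differing by $a\e^i$.

These operators do not satisfy the relations of $\g$, but they do so in
the limit. A word in the $E_i$ and $F_i$ acts on $V(\lambda)$ through
the $e_i$ and $f_i$.

\begin{prop}\label{prop:limit}
For every stable nilpotent lattice $M$ there is a linear form
$\varphi_M$ on $V(\lambda)$ such that, for every word $X$,
\[
(X\one)(M/t^k)=\varphi_M(Xv_\lambda)\quad\text{for all large }k .
\]
\end{prop}

\begin{proof}
The left side is the Euler characteristic of the variety of chains
$0=U^0,U^1,\dots,U^n=M/t^k$ in which each step goes up or down by
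$\e^i$, as prescribed by the letters of $X$ read from the right. Every
$U^p$ has the type given by the letters $F_i$ of $X$. By
Proposition~\ref{prop:type}, we can choose one long sequence $\ii$ so
that $M\subset N=N_\ii$ and, for all $k$, every such chain lies in
$N/t^k$. The variety of chains is then $\Y_X(\O/t^k)$, where $\Y_X$ is
the closed subscheme defined by the same conditions in a product $\A$
of schemes $\Res_{\O_j/\O}\mathrm{Gr}(N_j)$. This $\A$ satisfies the
hypotheses of Lemma~\ref{lem:stable}; see \cite[\S7.6]{BLR} for Weil
restriction. Hence the left side is eventually equal to
\[
\psi_M(X):=\chi_K((\Y_X)_K),
\]
and this number does not depend on $\ii$. Extend $\psi_M$ linearly to
the free algebra $\mathcal T$ on the $E_i$ and $F_i$.

Let $X'$ and $X''$ be words, where $X''$ leads from rank $0$ to rank
$\v$, and put $\mu=\lambda-\alpha_\v$. Clearly $\psi_M(X'E_i)=0$. Since
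$\sigma_i$ is injective on each term of a chain, we also have
\begin{equation}\label{eq:nil}
\psi_M(X'F_i^nX'')=0\quad\text{for }n>\tilde v_i+d_i-v_i .
\end{equation}
We claim that
\begin{equation}\label{eq:comm}
\psi_M\bigl(X'(E_iF_j-F_jE_i)X''\bigr)=\delta_{ij}\langle
h_i,\mu\rangle\,\psi_M(X'X'').
\end{equation}
We adapt the argument of \cite[\S10]{Nak}, working over $K$. Take $\ii$
to end in $i$, so that $N$ is $i$-saturated. Forgetting the term
between the two letters maps both schemes of chains to a common scheme
$\mathcal Z$. Let $U^-$ and $U^+$ be the terms before and after the
forgotten one.

Let $\mathcal Z'\subset\mathcal Z$ be the locally closed subscheme on
which $U^-+U^+$ is a subbundle of $N$ of rank $\v+\e^j$. Over $\mathcal
Z'$, the forgotten term is $U^-+U^+$ for one word and $U^-\cap U^+$ for
the other. So both maps are isomorphisms there, and the contributions
cancel. Let $\Delta\subset\mathcal Z$ be the locus $U^-=U^+$. It is
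empty if $i\ne j$, and it is $(\Y_{X'X''})_K$ if $i=j$. Because the
rings $K_l$ are fields, every $K$-point of either scheme of chains lies
over $\mathcal Z'$ or over $\Delta$. By (S1), only $\Delta$ remains to
be considered.

On $\Delta$ write $U=U^\pm$. Let $\Delta_r$ be the locally closed
subscheme on which the cokernel of $\inc_i:\tilde U_i\to U_i$ is
locally free of rank $v_i-r$ over $K_i\otimes_K\O_\Delta$. These
subschemes are disjoint and contain all the $K$-points. Over
$\Delta_r$, the forgotten term for $F_iE_i$ is a hyperplane in this
cokernel. For $E_iF_i$ it is a line in $\sigma_i^{-1}(\tilde
U_i\oplus\D_i)/U_i$. Since $N$ is $i$-saturated, $\sigma_i$ identifies
$\sigma_i^{-1}(\tilde U_i\oplus\D_i)$ with the kernel of $\tau_i$ on
$\tilde U_i\oplus\D_i$. So the line lies in a bundle of rank $\tilde
v_i+d_i-r-v_i$. A projective module of constant rank over a semilocal
ring is free, so both fibrations are Zariski locally trivial over
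$\Delta_r$. The two ranks differ by $\langle h_i,\mu\rangle$, and
\eqref{eq:comm} follows from \eqref{eq:proj}.

Now let $\mathcal N$ be the set of $Y\in\mathcal T$ with
$\psi_M(X'Y)=0$ for all $M$ and $X'$. It is a graded left ideal. On
$V=\mathcal T/\mathcal N$ the relations $[E_i,F_j]=\delta_{ij}h_i$
hold, and $V$ is generated by a highest weight vector of weight
$\lambda$. The $E_i$ and $F_i$ are locally nilpotent on $V$, and
$F_i^{d_i+1}$ kills the generator, by \eqref{eq:nil}.

The Serre relations follow. Indeed, $\theta=(\ad
F_i)^{1-c_{ij}}(F_j)$ commutes with $E_i$ and lowers the $h_i$-weight
by $n=2-c_{ij}\geq1$. Let $y$ be a lowest vector, of weight $-p$, in an
irreducible $\mathfrak{sl}_2$-summand. Then $E_i^{p+1}\theta y=0$,
while $E_i^{p+n}$ is injective in weight $-p-n$. Thus $\theta y=0$, and
$\theta$ kills the summand. By the presentation of $V(\lambda)$ in
\cite[Theorem~9.11, Corollary~10.4]{Kac}, the map $Xv_\lambda\mapsto
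X+\mathcal N$ is well defined. So $\psi_M$ factors through
$V(\lambda)$.
\end{proof}

Write $\rho_Z(f)$ for the generic value of a function $f$ on $Z^k$.

\begin{cor}\label{cor:limit}
For each $Z\in B(\d)$ there is a linear form $\varphi_Z$ on
$V(\lambda)$ such that, for every word $X$, we have
$\rho_Z(X\one)=\varphi_Z(Xv_\lambda)$ at all large levels.
\end{cor}

\begin{proof}
The framed strata of $Z$ form a tower of irreducible varieties with
dominant maps. Each of the countably many functions $X\one$, at each
level, is constant on a dense open subset. Choose a countable
algebraically closed subfield of $\C$ over which the tower and these
subsets are defined. The union of the function fields of the tower
embeds in $\C$ over this subfield. This gives a stable nilpotent
lattice $M$ whose reductions lie in all the open subsets. Take
$\varphi_Z=\varphi_M$.
\end{proof}

\section{The semicanonical basis and the Demazure filtration}\label{sec:basis}

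If $X$ is a word in the $F_i$ alone, then $(X\one)(M)$ is the Euler
characteristic of a variety of flags in $M$, and the framing plays no
role. Up to reversal of words, these are the convolution monomials of
\cite{GLS4}. Every $Z\in B(\v)$ lies in $B(\v,\d)$ when $d_i\ge v_i$
for all $i$. So Corollary~\ref{cor:limit} attaches to every component
$Z$ a linear form $\hat\varphi_Z$ on $U^-$, the limit of the generic
values of these monomials. For any $\d$ and $Z\in B(\d)$ we have
$\varphi_Z(xv_\lambda)=\hat\varphi_Z(x)$.

\begin{theo}\label{thm:basis}
The $\hat\varphi_Z$ form a basis of the graded dual of $U^-$. Let
$\{G_Z\}$ be the dual basis and $g_Z=G_Zv_\lambda$. Then $g_Z=0$ for
$Z\notin B(\d)$, and the remaining $g_Z$ form a basis of $V(\lambda)$.
For a constructible function $f$ put
\[
\pi(f)=\sum_{Z\in B(\d)}\rho_Z(f)\,g_Z .
\]
Then for every word $X$ we have $\pi(X\one)=Xv_\lambda$ at all large
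levels.
\end{theo}

\begin{proof}
We follow the triangularity argument of \cite{Lus}. Let $M$ be generic
in $Z$. A subrepresentation with quotient of rank $a\e^i$ contains
$J_iM$. There is none if $a>\varepsilon_i(Z)$, and only $J_iM$ if
$a=\varepsilon_i(Z)$. Suppose that $M$ has type $\ii$, and let $\ba(Z)$
be the sequence for which $S^k(\ii,\ba(Z))$ is dense in $Z$. It
determines $Z$. Order sequences lexicographically, starting from the
last entry. Applying the preceding remark repeatedly, at each level, we
get
\begin{equation}\label{eq:tri}
\hat\varphi_Z\bigl(f_{i_l}^{(a_l)}\cdots f_{i_1}^{(a_1)}\bigr)=
\begin{cases}1&\text{if }\ba=\ba(Z),\\0&\text{if }\ba>\ba(Z).\end{cases}
\end{equation}
Taking $\ii$ long, we see that the $\hat\varphi_Z$ of a given rank are
linearly independent. They form a basis by the count in
Theorem~\ref{thm:gls}.

If $\varepsilon_i^*(Z)<n$, then $M$ has no subrepresentation of rank
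$n\e^i$, so $\hat\varphi_Z$ kills $U^-f_i^n$. Thus $U^-f_i^n$ lies in
the span of the $G_Z$ with $\varepsilon_i^*(Z)\ge n$. The two spaces
have the same graded dimension by \eqref{eq:count}, so they are equal.
The kernel of $U^-\to V(\lambda)$ is $\sum_iU^-f_i^{d_i+1}$, which is
therefore spanned by the $G_Z$ with $Z\notin B(\d)$. The remaining
$g_Z$ form the basis dual to the $\varphi_Z$. The last assertion is now
Corollary~\ref{cor:limit}.
\end{proof}

By \cite[Corollary~6.5]{Nic}, $\chi_K$ is the trace of monodromy on
compactly supported cohomology. So, up to reversal of words, $\{G_Z\}$
is the monodromy basis of \cite{Fei}. There are only finitely many
words in the $F_i$ of each degree, and so we also obtain the following.

\begin{cor}\label{cor:support}
Fix $C$, $D$ and $\v$. For all large $k$, a linear combination of
convolution monomials of rank $\v$ for $\Pi(C,kD)$ has support of
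dimension less than $kh(\v)$ if and only if it lies in the Serre ideal.
In particular, the support conjecture holds in rank $\v$ for all large
$k$.
\end{cor}

We come to the main result. Let $\one_w$ be the characteristic function
of the point $N_{w\lambda}/t^k$. Let $L^k_w(\d)$ be the span of the
functions $E_{j_1}\cdots E_{j_n}\one_w$. They are supported on the
Demazure quiver varieties $\L_w^k(\v,\d)$.

\begin{theo}\label{thm:main}
Let $\g$ be any symmetrizable Kac-Moody algebra, $\lambda$ a dominant
integral weight and $w\in W$. Then
\[
V_w(\lambda)=\bigoplus_{Z\in B_w(\d)}\C g_Z .
\]
For all large $k$, the map $\pi$ sends $L^k_w(\d)$ onto $V_w(\lambda)$
and intertwines $E_i$ with $e_i$. Its kernel consists of the functions
which vanish generically on every $Z\in B_w(\d)$. Thus $g_Z$ is
represented by a function in $L_w^k(\d)$ with generic value $1$ on $Z$
and $0$ on all other components.
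\end{theo}

\begin{proof}
Let $\ii$ be a reduced word for $w$. If $Z\notin B_w(\d)$, the generic
point of $Z$ does not have type $\ii$. It then has no flag of the kind
counted by $F_{i_l}^{a_l}\cdots F_{i_1}^{a_1}\one$, at any level. By
\eqref{eq:dem}, $\varphi_Z$ kills $V_w(\lambda)$. So $V_w(\lambda)$
lies in the span of the $g_Z$ with $Z\in B_w(\d)$. By \eqref{eq:dem}
and \eqref{eq:tri}, the forms $\varphi_Z$ with $Z\in B_w(\d)$ are
linearly independent on $V_w(\lambda)$. The inclusion is therefore an
equality.

With $\mu_p$ as in Section~\ref{sec:dqv}, put $m_p=\langle
h_{i_p},\mu_{p-1}\rangle$. By stability, the only point of the quiver
variety that contains $N_{\mu_{p-1}}/t^k$ with quotient of rank
$m_p\e^{i_p}$ is $\Sigma_{i_p}N_{\mu_{p-1}}/t^k$. Hence, at every
level,
\[
\one_w=F_{i_l}^{(m_l)}\cdots F_{i_1}^{(m_1)}\one .
\]
The same monomial takes $v_\lambda$ to an extremal vector
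$v_{w\lambda}$. All but finitely many words $X$ in the $E_i$ kill both
$\one_w$ and $v_{w\lambda}$ for reasons of weight. So by
Theorem~\ref{thm:basis} there is a $k_0$ such that
$\pi(X\one_w)=Xv_{w\lambda}$ for all such words $X$ and all $k\ge k_0$.
This shows that $\pi$ intertwines $E_i$ with $e_i$ on $L_w^k(\d)$ and
has image $V_w(\lambda)$. The remaining assertions follow from the
definition of $\pi$.
\end{proof}

\section{Symmetric Cartan matrices}\label{sec:sym}

Let $C$ be symmetric and $c_i=1$ for all $i$. At level one our
varieties and operators are those of \cite{Nak,Sav,ST}.

\begin{theo}\label{thm:sym}
In this case $\rho_Z(X\one)$ is independent of the level, for every
word $X$. Hence $\{G_Z\}$ is Lusztig's semicanonical basis, and
Theorem~\ref{thm:basis}, Corollary~\ref{cor:support} and
Theorem~\ref{thm:main} hold for every $k\ge1$. Moreover,
\[
\L^1_w(\v,\d)=\bigcup_{Z\in B_w(\d)\cap B(\v,\d)}Z^1 .
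\]
\end{theo}

\begin{proof}
Let $T$ be the framed stratum of $Z$ at level one. The construction in
Lemma~\ref{lem:strata} works over any $\C$-algebra. It shows that $T$
is smooth and that the framed stratum of level $k$ is $T(\O/t^k)$. The
lattices $N_\ii$ are obtained from $N_\ii/t$ by extension of scalars.
For long $\ii$, the proof of Lemma~\ref{lem:hom} embeds the
tautological family over $T$ in $N_\ii/t$. So there is a closed
subscheme $\Y\subset T\times A$, with $A$ a product of Grassmannians,
whose pullback along any arc of $T$ is the scheme $\Y_X$ for the
corresponding lattice.

If the ideal of $\Y$ is zero there is nothing to prove. Otherwise take
a log resolution of it. By generic smoothness, after shrinking $T$, the
resolution and all intersections of components of its divisor are
smooth over $T$. Its pullback along an arc of $T$ is a resolution as in
the proof of Lemma~\ref{lem:stable}, with every $N_P=0$. The right side
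of \eqref{eq:level} is then independent of $k\ge1$, which proves the
first assertion.

Finally, at level one every $R_i$ is a field. So every point of
$\L^1_w(\v,\d)$ lies in a stratum $S^1(\ii,\ba)$, where $\ii$ is a
reduced word for $w$. By Lemma~\ref{lem:strata} and
Corollary~\ref{cor:Bw}, this stratum defines a component in $B_w(\d)$.
\end{proof}

Theorem~\ref{thm:main} therefore specializes to
\cite[Theorem~7.1]{Sav}. That the monodromy basis is semicanonical in
this case was shown in \cite[Proposition~9.1]{Fei}.

\section{A counterexample at every level}\label{sec:example}

Fei's counterexample \cite[Theorem~C]{Fei} is at level one. We now show
that no level is large enough for all Cartan matrices. Fix $k\ge1$ and
put $m=2k$. Take a chain of vertices $1,\dots,m+2$ with $c_j=2$, joined
by simple edges. For $1\le j\le m$, attach to the vertex $j+1$ a new
vertex $j'$ with $c_{j'}=1$, $c_{j+1,j'}=-1$ and $c_{j',j+1}=-2$.

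\begin{theo}\label{thm:example}
For this Cartan matrix there are a component $Z$ and monomials $X',X''$
in the divided powers $F_i^{(a)}$ such that, at level $k$, the function
\[
X'\,(F_{m+1}^2F_m-2F_{m+1}F_mF_{m+1}+F_mF_{m+1}^2)\,X''\one
\]
has generic value $-2$ on $Z$. Thus the support conjecture fails for
$\Pi(C,kD)$, and for large $\d$ the identity $\pi(X\one)=Xv_\lambda$
fails at level $k$ for some word $X$.
\end{theo}

\begin{proof}
The ring at the vertices of the chain is $R=\C[s]/(s^m)$, where
$s^2=t$. At the vertices $j'$ it is $R'=\C[t]/(t^k)$. We write $\ord$
for the order in $s$. Choose the signs so that the relations along the
chain are commutativity relations.

\emph{The component.} For $1\le j\le m+1$, place $B_j=Re_1\oplus\dots
\oplus Re_j$ at the vertex $j$ and $Rz_j$ at the vertex $j+1$. The
arrows going up the chain are the inclusions $B_j\subset B_{j+1}$ and
$z_j\mapsto z_{j+1}$, with $B_{m+1}$ mapping to zero. The arrows going
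down kill the $B_j$ and send $z_j$ to $e_1\in B_j$. This is
$Y\otimes_\C R$ for a module $Y$ over the ordinary preprojective
algebra of type $A_{m+2}$, of dimension $(1,3,4,\dots,m+2,1)$.

The summand $P$ of $Y$ spanned by the $z_j$ and the copies of $e_1$ is
the projective module at $2$ and the injective module at $m+1$. Its
complement $Y'$ is a sum of $m$ nested interval modules. So
$\mathrm{Hom}(P,Y)$, $\mathrm{Hom}(Y',P)$ and $\End Y'$ have dimensions
$3$, $m$ and $m(m+1)/2$. Their sum is
\[
\dim\End Y=\tfrac12(m^2+3m+6)=\sum_jv_j^2-\sum_jv_jv_{j+1}.
\]
Hence the orbit of $Y\otimes R$ has dimension $m\sum v_jv_{j+1}$, which
is the maximal dimension.

Now place $R'^{\,4}$ at each $j'$, with an arbitrary $R'$-linear arrow
$y_j$ to the vertex $j+1$ and the zero arrow back. The resulting
representations are $E$-filtered, and their orbits fill an irreducible
set of dimension $kh(\v)$. This defines $Z$. For generic $y_j$ the
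following hold. The module $Q_j=y_j^{-1}(B_{j+1})$ is free of rank two.
The $e_{j+1}$-coordinate of $y_j$ is an $R'$-linear isomorphism
$u_j:Q_j\to R$. The $e_j$-coordinate of $y_j(u_j^{-1}(s))$ is a unit.

\emph{The first part of the flag.} We describe monomials by the order
in which a flag grows. Let $X''$ add rank $j$ at the vertex $j+1$ for
$j=m,m-1,\dots,1$, then rank one at each $j'$, and then rank one at
$m+2$. The first steps choose summands $P_j\subset B_{j+1}$ of rank $j$
with $P_{j-1}\subset P_j$, where $P_0=0$. The next steps choose lines
$R'q_j\subset Q_j$ with $y_j(q_j)\in P_j$. The last step is possible if
and only if $e_1\in P_m$.

Choose generators $b_j$ of $B_j/P_{j-1}\cong R$, with $b_1=e_1$. The
inclusion sends $b_j$ to $\gamma_jb_{j+1}$ for some $\gamma_j\in R$.
The module $R/(\gamma_j)\cong B_{j+1}/(B_j+P_j)$ is a quotient of
$R/(u_j(q_j))$. Since $u_j(q_j)$ is part of an $R'$-basis of $R$, we
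get
\[
\ord\gamma_j\le\ord u_j(q_j)\le1 .
\]
The condition $e_1\in P_m$ says that $\gamma_1\cdots\gamma_m=0$, and so
it forces all these orders to be $1$. Conversely, suppose that $\ord
u_j(q_j)=1$ for all $j$. Then $y_1(q_1),\dots,y_j(q_j)$ reduce modulo
$s$ to a basis of $B_j/s$. They therefore span $P_j$, and
$\ord\gamma_j=1$. We may normalize $q_j$ so that $u_j(q_j)\in s+tR'$.
So the partial flags counted by $X''$ form an affine space.

\emph{The second part of the flag.} Modulo the last term of such a
partial flag, the chain carries the basis $b_1,\dots,b_{m+1}$,
$z_1,\dots,z_m$. The arrows going up are $b_j\mapsto\gamma_jb_{j+1}$
and $z_j\mapsto z_{j+1}$, where now $z_{m+1}=0$. The arrows going down
are $z_j\mapsto\eta_jb_j$, where $\eta_j=\gamma_1\cdots\gamma_{j-1}$
has order $j-1$. Let $X'$ add rank one at the vertices $m-1,\dots,1$ in
turn, then rank one at $m,\dots,2$ in turn, and then rank three at each
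$j'$.

The term $F_mF_{m+1}^2$ begins by filling the vertex $m+1$. This
requires $\eta_m=0$, which is false. The term $F_{m+1}^2F_m$ begins
with a line at the vertex $m$ killed by the arrow going up. This
requires $\gamma_m=0$, which is false as well. So neither term
contributes.

The term $F_{m+1}F_mF_{m+1}$ begins with a line at the vertex $m+1$
killed by the arrow going down. Such a line is spanned by
$b_{m+1}+\xi_mz_m$, where $\xi_m\in sR$ is arbitrary. For
$j=m,\dots,2$, the line added at the vertex $j$ must map into the line
at $j+1$. This forces it to be spanned by $b_j+\xi_{j-1}z_{j-1}$ with
$\xi_{j-1}=\gamma_j\xi_j$. Thus $\xi_j\in s^{m-j+1}R$ for all $j$. The
line at the vertex $1$ is $Rb_1$, and all the other steps fill a
vertex. The remaining conditions for obtaining a flag of
subrepresentations are
\[
\xi_j\eta_j=0,\qquad\gamma_1\xi_1=0,\qquad\eta_j\xi_{j-1}=0,
\]
and each product is divisible by $s^m$. So the flags for this term
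fibre over an affine space with affine spaces as fibres. Their Euler
characteristic is $1$, and the generic value is $-2$.
\end{proof}

\end{document}
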